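\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{clai}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hZ}{\widehat Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\title{An algorithmic classification of Morse-Smale flows on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Morse-Smale flows on closed $3$-manifolds up to topological equivalence, with no restriction on their heteroclinic orbits. Each flow is presented by a finite diagram. Two diagrams present equivalent flows exactly when one local move, applied repeatedly to both, makes them isomorphic. We compute a bound for the number of moves, so topological equivalence is decidable. In particular, the non-singular Morse-Smale flows with a given ambient manifold and a given indexed link can be listed without repetition.
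\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical remarks and the aim of the paper}
A smooth flow on a closed manifold is \emph{Morse-Smale} if its chain recurrent set is a finite union of hyperbolic fixed points and closed orbits, whose stable and unstable manifolds meet transversally. It is an \emph{NMS flow} if there are no fixed points. Two flows are \emph{topologically equivalent} if a homeomorphism takes the oriented orbits of one to those of the other.

On surfaces, Peixoto \cite{Pe} classified Morse-Smale flows by finite graphs. In dimension three, much of the work has concerned the ambient manifold and the closed orbits. Asimov \cite{As} and Morgan \cite{Mo} related NMS flows to round handle decompositions. The \emph{indexed link} of an NMS flow is its set of closed orbits, each labeled as attracting, saddle or repelling. Wada \cite{Wa} determined these links in $S^3$, and Chen and Yu \cite{CY} determined them in most graph manifolds.

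The indexed link does not determine the flow. Chen and Yu ask how to describe the NMS flows on a given manifold \cite[Question 1.2]{CY}, and they name classification up to topological equivalence as the natural goal. They point to heteroclinic orbits as the main obstacle. Explicit classifications are known for flows with few closed orbits, see Yu \cite{Yu} and Pochinka and Shubin \cite{PoS}. We study the general problem in the following form.

\begin{question}\label{q.main}
Can Morse-Smale flows on closed $3$-manifolds be described by finite data, in such a way that one can decide whether two descriptions give equivalent flows?
\end{question}

The difficulty appears as soon as a saddle closed orbit both receives and emits heteroclinic orbits. The invariant manifolds then spiral and meet along infinitely many orbits, and the flow has infinitely many different handle decompositions.

Complete invariants were given by Umanskii \cite{Um}, for flows with finitely many heteroclinic orbits, and by Prishlyak \cite{Pr}, for flows on oriented manifolds. Prishlyak's paper is the closest to ours. He selects a distinguished decomposition by taking the handles as large as possible, and attaches framing data to it. B\'eguin and Bonatti \cite{BB} gave finite, non-unique presentations of $3$-dimensional Smale flows near their saddle sets. For surface diffeomorphisms, B\'eguin \cite{Be} gave an algorithm that compares the presentations of Bonatti and Langevin \cite{BL} near the basic sets. For $3$-dimensional Morse-Smale flows, we know of no earlier result that relates arbitrary finite presentations by moves, or that decides equivalence from arbitrary presentations.

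We do both, and so answer Question \ref{q.main} affirmatively. Fixed points and non-orientable manifolds are allowed.

\subsection{Some concepts and notations}\label{ss.def}
A \emph{block} is a $3$-dimensional handle or round handle. Round handles may be twisted or non-orientable. The boundary $T_p$ of a block $p$ is the union of the attaching region $A_p^-$ and the closure $A_p^+$ of its complement. If $p$ is round, we orient its core and let $\eta_p\in H^1(T_p;\Z)$ be the restriction of the positive generator of $H^1(p;\Z)$.

A block is a \emph{source} if $A_p^-=\varnothing$ and a \emph{sink} if $A_p^+=\varnothing$. The other blocks, namely $1$-handles, $2$-handles and round $1$-handles, are \emph{saddles}. For a saddle, the components of $\partial A_p^\pm$ are its \emph{corner circles}. A \emph{square} in $A_p^\pm$ is a regular neighborhood of an essential arc in an annulus or M\"obius band component.

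\begin{defi}\label{d.diagram}
A \emph{diagram} is a finite connected $2$-complex built as follows.
\begin{enumerate}
\item Take the boundaries $T_p$ of finitely many saddle blocks, and in each of them finitely many pairwise disjoint squares.
\item Glue these squares in pairs, an \emph{outgoing} square in some $A_p^+$ to an \emph{incoming} square in some $A_{p'}^-$. The two sides of one square that lie on corner circles go to the two sides of the other that do not. The resulting arrows $p\to p'$ must form no directed cycle.
\item The parts of the corner circles outside the squares form a closed $1$-manifold. Attach a compact surface $S$ having it as boundary.
\item The surface $S$ and the parts of the $A_p^-$ outside the squares form a closed surface $F^-$. In the same way the $A_p^+$ give $F^+$. Each component of $F^-$ or $F^+$ must be a sphere, or a torus or Klein bottle with a chosen primitive class $\eta$. We regard it as the boundary of a source or sink block, respectively.
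\end{enumerate}
An \emph{isomorphism} is a homeomorphism preserving all the $T_p$, $A_p^\pm$ and $\eta_p$.
\end{defi}

Filling in the blocks of a diagram $D$ gives a closed $3$-manifold $M(D)$. For example, a torus $S$ with two primitive classes is a diagram without saddles, and $M(D)$ is a union of two solid tori. As input to an algorithm, a diagram is triangulated and its classes are given by integer cocycles.

The class $\eta_p$ orients the corner circles of a round $1$-handle $p$. Suppose that along such a circle an outgoing square $p\to r'$ is immediately followed by an incoming square $r\to p$. The \emph{splitting move} exchanges the order of these two squares on the circle, creates one new square $r\to r'$, and adds a triangular component to $S$. It is a fixed local modification of the complex, described in coordinates in Lemma \ref{l.shrink}. A \emph{splitting} of $D$ is a diagram obtained from $D$, up to isomorphism, by finitely many of these moves (possibly none).

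\subsection{Main results}
In Section \ref{s.diagrams} we define what it means for a diagram to \emph{present} a flow. The blocks are neighborhoods of the fixed points and closed orbits, so NMS flows correspond to diagrams all of whose blocks are round.

\begin{theorem}\label{t.present}
Every Morse-Smale flow on a closed connected $3$-manifold is presented by a diagram. Every diagram $D$ presents a Morse-Smale flow on $M(D)$, and this flow is unique up to topological equivalence.
\end{theorem}

\begin{theorem}\label{t.moves}
Two diagrams present topologically equivalent flows if and only if they have a common splitting.
\end{theorem}

The main result makes this classification effective.

\begin{theorem}\label{t.main}
There is an algorithm that decides whether two diagrams $D,D'$ present topologically equivalent flows. More precisely, one can compute a number $B$ from $D$ and $D'$ such that, if the flows are equivalent, a common splitting is reached from each diagram in at most $B$ moves.
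\end{theorem}

\begin{coro}\label{c.list}
Let $M$ be a closed triangulated $3$-manifold and $l$ an indexed link in $M$. There is an algorithm that enumerates the Morse-Smale flows on $M$, with each topological equivalence class appearing exactly once. The same holds for the NMS flows on $M$, and for the NMS flows whose indexed link is $l$ up to homeomorphism.
\end{coro}

\subsection{Further remarks}
If a flow has finitely many heteroclinic orbits, then no corner circle meets both kinds of squares, so no move applies. By Theorem \ref{t.moves} its diagram is then unique. This is the setting of \cite{Um}, and it includes the flows without heteroclinic orbits singled out in \cite{CY,Yu}.

Several ingredients come from earlier work. Our diagrams are close to Prishlyak's complexes of handle boundaries. He also noticed the annuli in which no largest handle exists, and the effect of Dehn twists in the faces; compare Section \ref{s.twists} and Lemma \ref{l.iso}. Our charts come from the tubular families of Palis and Smale \cite{PS}. The use of orbit spaces with cohomology classes follows Bonatti, Grines and Pochinka \cite{BGP}. Splitting is a geometric form of Williams's state splitting \cite{Wi}. The annuli of Section \ref{s.twists} are analogues of the lozenges of Anosov flows \cite{Ba,Fe}.

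We do not discuss how to extract a diagram from a formula for a vector field, and we do not estimate the running time. Smale flows with nontrivial basic sets are not treated.

\subsection{Outline of the article}
Section \ref{s.pre} reduces topological equivalence to a problem about orbit spaces. Sections \ref{s.diagrams} and \ref{s.moves} prove Theorems \ref{t.present} and \ref{t.moves}. Section \ref{s.twists} explains how two diagrams of one flow can lie far apart. Section \ref{s.algorithm} proves Theorem \ref{t.main} and Corollary \ref{c.list}.

\section{Preliminary}\label{s.pre}

\subsection{The orbit space}
Let $\phi$ be a Morse-Smale flow on a closed connected $3$-manifold. Its fixed points and closed orbits are its \emph{critical elements}. Each is a source, a sink or a saddle. A saddle fixed point is a \emph{$u$-point} if its unstable manifold is $2$-dimensional, and an \emph{$s$-point} otherwise.

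Let $\cO$ be the space of non-critical orbits, with the quotient topology. An orbit $o\in\cO$ runs from a critical element $\alpha(o)$ to a critical element $\omega(o)$. Fix a linear order on the critical elements such that $\alpha(o)<\omega(o)$ for all $o$. By transversality we may list the sources first, then the $u$-points, the saddle closed orbits, the $s$-points and the sinks.

There is a Lyapunov function that increases along non-critical orbits and takes the value $k$ on the $k$-th critical element \cite{Me}. Its regular level sets are identified with the \emph{levels}
\[
F_p^-=\{\alpha<p\le\omega\},\qquad F_p^+=\{\alpha\le p<\omega\}.
\]
These are closed surfaces and are open in $\cO$, which is in general not Hausdorff. Let $F^-$ be the level of the orbits that start at a source, and $F^+$ the level of those that end at a sink. The components of $F^-\cap F^+$ are called \emph{cells}.

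Put $u_p=\{\alpha=p\}$ and $s_p=\{\omega=p\}$. For a saddle $p$, each of these sets consists of one or two circles, or of two points. The circles are the unstable and stable \emph{separatrices} of $p$. An orbit is \emph{heteroclinic} if it lies on two separatrices.

\subsection{Markings}
Let $p$ be a closed orbit. The orbits through a small transverse disk form a neighborhood of $u_p\cup s_p$ in $\cO$. This neighborhood has an infinite cyclic cover, generated by the return map, which we call the \emph{marking} of $p$. Only the germ of the cover along $u_p\cup s_p$ matters, and we identify it with its class in $H^1$.

\begin{lemm}\label{l.scheme}
Let $p\mapsto p'$ be a bijection between the critical elements of $\phi$ and $\phi'$ that preserves their types. A homeomorphism $H:\cO\to\cO'$ is induced by a topological equivalence taking each $p$ to $p'$ if and only if it respects $\alpha$, $\omega$ and the markings.
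\end{lemm}

\begin{proof}
\emph{Necessity.} The marking of $p$ corresponds to the generator of $H^1$ of a tubular neighborhood of $p$ determined by the flow direction. So it is preserved.

\emph{Sufficiency.} Choose corresponding orders, and Lyapunov functions $L,L'$ as above. Let $p$ be a closed orbit. Then $H$ lifts to a conjugacy between the return maps on punctured transversals. Use topologically linearizing coordinates. Fundamental domains of the axes are compact, so the lift changes the absolute value of each coordinate by a bounded factor. For a source or sink the same holds for the norm. Hence the lift extends over the puncture. Suspending it gives a local equivalence $h_p$ near $p$ that induces $H$.

We modify $L$ so that $L=L'\circ h_p$ near $p$. Put $k=L(p)$ and $\ell=L'\circ h_p$, and take $\epsilon>0$ small. Each orbit passing close enough to $p$ contains one arc near $p$ on which $\ell$ runs through $[k-\epsilon,k+\epsilon]$, or through half of this interval if the orbit lies in $u_p\cup s_p$. On such an orbit, let $L_1$ equal $\ell$ on that arc and $L$ where $|L-k|\ge 1/2$, and interpolate affinely in $L$ on the remaining arcs. Replace $L$ by $\rho L_1+(1-\rho)L$, where $\rho$ is a bump function of the orbit equal to $1$ near $u_p\cup s_p$. The new function is continuous and still increases along orbits.

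Now send a non-critical point $z$ on an orbit $o$ to the point of $H(o)$ at which $L'=L(z)$. This is a homeomorphism between the complements of the critical elements, and it equals $h_p$ near each closed orbit $p$. It extends over the fixed points because it preserves the Lyapunov value, and each value is taken by at most one critical element.
\end{proof}

\section{Diagrams of Morse-Smale flows}\label{s.diagrams}

\subsection{Systems of zones}
Each saddle has a model $(P,f)$:
\[
\begin{array}{lll}
\text{closed orbit:}& P=\R^2\smallsetminus\{0\},& f(x,y)=(\pm2x,\pm y/2),\\
u\text{-point:}& P=\{x>0\},& f(x,y)=(2x,y),\\
s\text{-point:}& P=\{y>0\},& f(x,y)=(x,y/2).
\end{array}
\]
A \emph{staircase} is a properly embedded line in an open quadrant, made of horizontal and vertical edges, along which $|x|$ never decreases and $|y|$ never increases. A \emph{model zone} $\hZ$ is a closed $f$-invariant neighborhood of the axes in $P$. We require it to be bounded by four staircases for a closed orbit, by two horizontal lines for a $u$-point, and by two vertical lines for an $s$-point.

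Put $A^-=(\hZ\smallsetminus\{y=0\})/f$ and $A^+=(\hZ\smallsetminus\{x=0\})/f$. For a fixed point, one of these consists of two half-open annuli. We complete them to disks by adding two points, also to $\hZ/f$. Gluing $A^-$ to $A^+$ along their common boundary gives the boundary of a saddle block. For a closed orbit, the cover $\hZ\to\hZ/f$ gives its class $\eta$.

A \emph{chart} at a saddle $p$ is an embedding $\psi_p:\hZ_p/f\to\cO$ onto a neighborhood $Z_p$ of $u_p\cup s_p$, called a \emph{zone}. It must take $\{y=0\}$ to $u_p$ and $\{x=0\}$ to $s_p$, the added points going to whichever of these is finite. For a closed orbit, the cover $\hZ_p$ must agree with the marking near the axes.

\begin{defi}
A \emph{system} $X$ for $\phi$ consists of a chart at each saddle and finitely many \emph{squares} in $\cO$, subject to the following conditions.
\begin{enumerate}[(S1)]
\item A square goes from a saddle $r$ to a saddle $p>r$. In $\hZ_r$ it lifts to a rectangle $J\times I$, with $0\notin J$ and $0\in\operatorname{Int}I$, whose horizontal sides lie in the interior of horizontal edges of $\partial\hZ_r$. In $\hZ_p$ it lifts to a rectangle $I'\times J'$, with $0\in\operatorname{Int}I'$ and $0\notin J'$, whose vertical sides lie in the interior of vertical edges. The change of coordinates has the form $(\beta_1(x),\beta_2(y))$.
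\item The squares leaving a saddle are pairwise disjoint, and so are those entering it.
\item Each point of $Z_r\cap Z_p$, with $r<p$, lies in every square of some chain of squares from $r$ to $p$.
\end{enumerate}
\end{defi}

The intervals $J$ and their $f$-translates are the \emph{out-bands} of $r$. The intervals $J'$ and their translates are the \emph{in-bands} of $p$. A \emph{tile} of $p$ is the product of an out-band and an in-band of $p$. It lies either inside or outside $\hZ_p$.

Each square from $r$ to $p$ contains one point of $u_r\cap s_p$, its center. We call the centers \emph{crossings}. By (S2) and (S3), they are exactly the heteroclinic orbits that lie in no third zone. Zones that meet are joined by heteroclinic orbits, so the definition does not depend on the chosen linear order.

\begin{lemm}\label{l.segments}
Let $z\in Z_r\cap Z_p$ with $r<p$. The horizontal segment of $Z_p$ through $z$ is horizontal in $Z_r$ and lies over one out-band of $r$. The vertical segment of $Z_r$ through $z$ is vertical in $Z_p$ and lies over one in-band of $p$.
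\end{lemm}

\begin{proof}
This holds in one square by (S1). Follow the chain given by (S3).
\end{proof}

So the unstable separatrices of other saddles meet $Z_p$ in horizontal lines $y\in\Lambda_p^u$, and the stable ones meet it in vertical lines $x\in\Lambda_p^s$. The sets $\Lambda_p^u$ and $\Lambda_p^s$ are countable, $f$-invariant and closed in the punctured axes. They lie in the in-bands and the out-bands, respectively.

Let $S(X)$ be the set of orbits interior to no zone. It is a compact subsurface of $F^-\cap F^+$, bounded by the parts of the zone boundaries outside the squares. Assigning each orbit to the first zone containing it, we see that $F^-$ is the union of $S(X)$ and the parts of the $A_p^-$ outside the squares. The same holds for $F^+$, using the last zone. With the markings of the sources and sinks, we obtain a diagram $D(X)$. A diagram \emph{presents} $\phi$ if it is isomorphic to $D(X)$ for some system $X$ for $\phi$.

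\begin{prop}\label{p.exist}
Every Morse-Smale flow has a system.
\end{prop}

\begin{proof}
Following \cite{PS}, we first build an unstable foliation near the separatrices. It has $C^1$ leaves and a continuous tangent field, contains the unstable separatrices as leaves, and is transverse to the stable ones.

Near the separatrix of a $u$-point take parallel circles. Suppose the foliation is defined near the separatrices of the saddles before $p$. In $F_p^-$ their unstable separatrices form a compact set transverse to $s_p$. After shrinking the neighborhoods, the foliation is therefore transverse to $s_p$. Shrink them once more, and extend the foliation by linear interpolation to a fibration of a thin tubular neighborhood of $s_p$ by transverse arcs. If $p$ is a closed orbit, the $\lambda$-lemma \cite[Chapter 2]{PM} shows that these arcs and $u_p$ form a foliation with continuous tangent field near $u_p$.

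Build a stable foliation in the same way, in the reverse order. The two foliations are transverse near the separatrices. Projecting along them gives coordinates at each saddle in which the return map is a product. After conjugating its factors to linear maps, we obtain charts on thin neighborhoods of the axes, with coordinate changes of product form.

We now choose the zones in increasing order, with no vertical edge on a stable separatrix. For $u$-points take thin disjoint strips. Suppose the zones before $p$ are chosen. A point of $s_p$ lying in an earlier zone lies in a last such zone $Z_r$. The vertical segment of $Z_r$ through it is contained in $s_p$, ends on horizontal edges, and misses the squares leaving $r$. These segments are pairwise disjoint. They are finite in number, because $u_r\cap s_p$ can accumulate on $u_r$ only inside the squares leaving $r$.

If $p$ is a closed orbit, put $\hZ_p=\bigcup_j f^j(R)$, with the origin removed. Here $R$ is a rectangle around the origin whose horizontal sides lie at heights outside these segments, and whose vertical sides avoid the stable separatrices. If $p$ is an $s$-point, take a strip. When the rectangle or strip is narrow enough, the segments thicken to disjoint squares entering $p$. By compactness, every point of $Z_p$ in an earlier zone then lies in one of these squares. So (S1)--(S3) continue to hold.
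\end{proof}

\subsection{Shrinking and splitting}

\begin{lemm}\label{l.shrink}
Let $X$ be a system, and let $\hZ\subset\hZ_p$ be a model zone whose vertical edges lie over no out-band and whose horizontal edges lie over no in-band. Replacing $\hZ_p$ by $\hZ$ gives a system $X'$, whose bands lie in those of $X$. The diagram $D(X')$ is obtained from $D(X)$ by one splitting move for each $f$-orbit of tiles in $\hZ_p\smallsetminus\hZ$.
\end{lemm}

\begin{proof}
We work in the positive quadrant. Suppose that along the staircase a square $Q$ from $p$ to $r'$, with band $J$, is immediately followed by a square $Q'$ from $r$ to $p$, with band $J'$. Equivalently, $J\times J'$ is maximal among the tiles in the zone, for the product order. Choose $x_0$ just below $J$ and $y_0$ just below $J'$, and delete from $\hZ_p$ the $f$-orbit of $\{x>x_0,\ y>y_0\}$.

The squares $Q$ and $Q'$ become shorter and exchange their order on the corner circle. The tile becomes a new square from $r$ to $r'$, and (S1)--(S3) persist. The two bands cut the rest of the deleted region into four disks, which are added to $S$. Three are attached along one arc each. The one at $(x_0,y_0)$ is a new triangular component.

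The complex changes only near the arc formed by a side of $Q$, the part of the corner circle between $Q$ and $Q'$, and a side of $Q'$. It always changes there in the same way. A regular neighborhood of this arc meets each block boundary in disks, so all the classes $\eta$ carry over. This modification is the splitting move.

In general, delete the tiles outside $\hZ$ one at a time, always taking a maximal one. When none is left, the bands cross the region between the two boundaries in disjoint rectangles. Pushing the boundary across this region does not change the diagram, and enlarges $S$ by part of a collar.
\end{proof}

A system obtained by repeating this operation is a \emph{shrinking} of $X$. The proof shows that every splitting of $D(X)$ is the diagram of a shrinking.

A \emph{quadrant} $q$ of a saddle closed orbit is a component of $(P\smallsetminus\text{axes})/f$. Quadrants correspond to corner circles. The stabilizer of a lift of $q$ is generated by $(x,y)\mapsto(\lambda_qx,y/\lambda_q)$, where $\lambda_q$ is $2$ or $4$.

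Let $X^{(N)}$ be the shrinking of $X$ obtained by applying $(x,y)\mapsto(\lambda_q^{-N}x,y)$ to the zone in each quadrant $q$, and narrowing the strips of the fixed points by the factor $2^{-N}$. If there are $c$ squares, treating one saddle deletes at most $Nc^2$ orbits of tiles. Hence, if $X$ has $c$ squares and $m$ saddles, then $X^{(N)}$ has at most $b(c,m,N)$ squares, where $b(c,m,N)$ is the result of applying $c\mapsto c+Nc^2$ exactly $m$ times.

\begin{lemm}\label{l.core}
For each cell $C$, the surface $S(X)\cap C$ is empty or a deformation retract of $C$.
\end{lemm}

\begin{proof}
The surfaces $S(X^{(N)})$ exhaust the cells. By the proof of Lemma \ref{l.shrink}, each is obtained from the previous one by adding collars, disks attached along one arc, and new disk components. Components never merge, and $C$ is connected.
\end{proof}

A \emph{matching} between systems $X$ and $X'$, possibly of different flows, consists of a bijection between their saddles, identifications of the models, and $f$-equivariant order-preserving bijections between their bands. It must respect the pairing of bands by squares, the directions of monotonicity of the maps $\beta_1,\beta_2$, and the property that a tile lies in its zone.

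\begin{lemm}\label{l.match}
Given a matching, we can shrink $X$ and $X'$ without changing their diagrams so that the following holds. The matching is induced by a homeomorphism $H:\bigcup Z_p\to\bigcup Z'_p$ which in each chart has the form $(\xi_p(x),\zeta_p(y))$ and commutes with $f$.
\end{lemm}

\begin{proof}
Define $\zeta_p$ in increasing order of $p$. Consider a square from $r$ to $p$ and its partner in $X'$. Let $I,I'$ be their vertical extents in the charts at $r$, and $\beta_2,\beta_2'$ their vertical coordinate changes. Put
\[
\zeta_p=\beta_2'\circ\zeta_r\circ\beta_2^{-1}\quad\text{on }\beta_2(I\cap\zeta_r^{-1}I').
\]
Extend $\zeta_p$ to an increasing equivariant homeomorphism fixing $0$. In each gap between in-bands, choose a closed interval containing the heights of the horizontal edges in that gap. We require $\zeta_p$ to map it onto such an interval for $X'$. Define $\xi_p$ in the same way, in decreasing order of $p$.

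Replace $\hZ_p$ by $\hZ_p\cap(\xi_p,\zeta_p)^{-1}\hZ'_p$, and $\hZ'_p$ by the image of this set. The new edges avoid the bands and no tile is lost, so Lemma \ref{l.shrink} shows that the diagrams do not change. The maps $(\xi_p,\zeta_p)$ now agree on the squares, and hence on all overlaps by (S3).
\end{proof}

\subsection{Proof of Theorem \ref{t.present}}
The first assertion is Proposition \ref{p.exist}.

\emph{Uniqueness.} Let $\kappa:D(X)\to D(X')$ be an isomorphism. For a saddle closed orbit $p$, it lifts to the cyclic cover of $T_p$. This cover consists of four strips glued along the four staircases. After reflecting coordinates, we may assume that the lift preserves each strip. It preserves the order of the lifted squares along each staircase, and this order determines which tiles lie in the zone. For a fixed point, we lift $\kappa$ to the universal cover of the annulus. Thus $\kappa$ gives a matching. Let $H$ be as in Lemma \ref{l.match}.

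The map $H$ induces a homeomorphism of $\bigcup T_p$, the union being over the saddles. Its lifts act on the lifted squares and their corners as those of $\kappa$ do. An equivariant linear isotopy along each lifted corner circle makes the lifts of $\kappa$ and $H$ agree there. What remains of $\bigcup T_p$ consists of disks, and of annuli and M\"obius bands on whose lifted boundaries the two lifts agree. So the two maps are isotopic on these pieces too.

Extend the isotopy over $S(X)$. We may now assume that $\kappa$ agrees with $H$ on $\bigcup T_p$. Then $H$ and $\kappa|_{S(X)}$ together give a homeomorphism $\cO\to\cO'$ that respects $\alpha$, $\omega$ and all markings. Apply Lemma \ref{l.scheme}.

\emph{Realization.} Let $D$ be a diagram, and order its saddles compatibly with the arrows. For each saddle choose bands in the order of its lifted squares. For a round saddle, choose staircases that cross these bands in the order in which the squares meet the lifted corner circles. This identifies $T_p$, its squares and its class with a model. Glue the model zones along the squares by affine maps, attach $S$, and choose a smooth structure in which the zone coordinates are smooth.

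Start with a standard repelling flow on each source block. The boundaries of these blocks form $F^-$. For each successive saddle $p$, the surface $A_p^-$ lies in the current level. Attach the usual elementary cobordism containing a linear saddle, as in \cite{As,Mo}. For a round block the local flow is the suspension of $f$. In model coordinates the transit map is the identity, and the next level is obtained by replacing $A_p^-$ with $A_p^+$. Finally, cap off $F^+$ with the sinks.

This gives a flow on $M(D)$ whose chain recurrent set consists of the hyperbolic cores of the blocks. Its unstable separatrices are horizontal and its stable ones are vertical. The $1$-dimensional invariant manifolds of a fixed point meet no other zone. So the flow is Morse-Smale, and the zones form a system with diagram $D$. \qed

\section{Proof of Theorem \ref{t.moves}}\label{s.moves}

Let $X$ and $Y$ be two systems for the same flow. Their charts have the separatrices in common, but their other horizontal and vertical lines may be unrelated. Near the axes, both charts at a closed orbit are identified with the marking. We use this to identify their axes, and we reparametrize $Y$ so that the coordinates agree on the axes. We do the same along the separatrix of a fixed point. Then $\Lambda_p^s$ and $\Lambda_p^u$ are the same for both systems. The \emph{content} of a zone is the set $\hZ_p\cap(\Lambda_p^s\times\Lambda_p^u)$.

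\begin{lemm}\label{l.agree}
If $(b,a)$ belongs to the content of the zone of $p$ in both systems, then $\psi_p^X(b,a)=\psi_p^Y(b,a)$. The horizontal and vertical segments from this orbit to the axes are also the same in both charts.
\end{lemm}

\begin{proof}
Assume $a,b>0$. In both charts $\{b\}\times[0,a]$ is an arc of one stable separatrix, starting at the same point in the same direction. So one arc contains the other, say the arc of $Y$ contains that of $X$. For $y\in\Lambda_p^u\cap(0,a]$ write $\psi_p^X(b,y)=\psi_p^Y(b,\mu(y))$. Then $\mu$ is an increasing homeomorphism onto an initial segment of the positive part of $\Lambda_p^u$.

The two horizontal segments from this orbit to the $y$-axis run along one unstable separatrix. They leave the arc on the same side, because they do so at $y=0$. Each stops at its first point on $s_p$. So they coincide, and $\mu(y)=\lambda^{j(y)}y$ for some integer $j(y)$, where $\lambda=\lambda_q$ for the quadrant $q$ in question.

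For small $y$ the segments lie where both charts are identified with the marking, so $j(y)=0$. The function $j$ is locally constant. It has the same value at the two ends of a gap of $\Lambda_p^u$, because both $\mu$ and multiplication by $\lambda^j$ take consecutive points to consecutive points. Hence $j=0$ everywhere.
\end{proof}

\begin{prop}\label{p.content}
If all corresponding zones of $X$ and $Y$ have the same content, then $D(X)\cong D(Y)$.
\end{prop}

\begin{proof}
We may assume that the coordinate changes of $X$ are affine. To arrange this, reparametrize the $y$-axes equivariantly in increasing order and the $x$-axes in decreasing order.

By Lemma \ref{l.agree}, corresponding zones contain the same heteroclinic orbits. So $X$ and $Y$ have the same crossings, and pairing the bands with the same center gives a matching. Let $H$ be as in Lemma \ref{l.match}. By Lemma \ref{l.agree} and induction, the maps $\xi_p$ and $\zeta_p$ constructed there are the identity on $\Lambda_p^s$ and $\Lambda_p^u$. Thus $H$ fixes every heteroclinic orbit. We must extend $H$ over $S(X)$ without changing the markings of the sources and sinks.

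\emph{Step 1: a homotopy on smaller zones.} Put $X^\circ=X^{(N)}$ and $Y^\circ=H(X^\circ)$. Read $H$ in the charts of $X$. Near the axes it commutes with $f$ and is uniformly continuous on a neighborhood of a fundamental domain of each axis. So, for $N$ large and $z$ in the zone of $p$ in $X^\circ$, the straight segment from $z$ to $H(z)$ lies in $\hZ_p$. Let $h_\theta(z)$, $\theta\in[0,1]$, move along this segment.

This does not depend on the chart. Indeed, $H$ maps a square of $X^\circ$ from $r$ to $p$ into the component of $Z_r\cap Z_p$ containing its center. By (S1)--(S3) this component is a rectangle in both charts, and the coordinate change on it is affine.

The map $H$ preserves the axes, each line $x\in\Lambda_p^s$, each line $y\in\Lambda_p^u$, and the sides of these lines. Therefore $h_\theta$ preserves $\alpha$ and $\omega$. In particular it preserves $F^-$, $F^+$ and each cell.

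\emph{Step 2: extension over the cells.} We use the following classical fact \cite[Theorem 13.1]{He}. A homotopy equivalence between compact surfaces with boundary that restricts to a homeomorphism of the boundaries is homotopic, relative to the boundary, to a homeomorphism.

Let $C$ be a cell meeting $S(X^\circ)$. If $C$ is closed, there are no saddles and nothing to prove. Otherwise, extend $h_\theta$ from the boundary of $S(X^\circ)\cap C$ to a homotopy of the inclusion of this surface in $C$. Follow it by a deformation retraction onto $S(Y^\circ)\cap C$. By Lemma \ref{l.core} and the fact just quoted, a further homotopy relative to the boundary ends at a homeomorphism onto $S(Y^\circ)\cap C$.

Together with $H$, these maps give a homeomorphism of $\cO$ that is homotopic to the identity on $F^-$ and on $F^+$. So it preserves all markings. The part of $S(X^\circ)$ outside $S(X)$ consists of a boundary collar and disk components. By uniqueness of collars and the Alexander trick, we can isotope our homeomorphism, relative to $\partial S(X^\circ)$, to agree with $H$ on this part. It then takes $X$ to $Y$ and induces an isomorphism of diagrams.
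\end{proof}

A quadrant $q$ of $p$ is \emph{active} if its two half-axes meet $\Lambda_p^s$ and $\Lambda_p^u$, respectively. On its vertical half-axis fix $a\in\Lambda_p^u$ for which $r_q=\alpha(a)$ is as late as possible. On its horizontal half-axis fix $b\in\Lambda_p^s$ for which $t_q=\omega(b)$ is as early as possible. The \emph{depth} of $X$ in $q$ is
\[
n_q(X)=\max\{n:(\lambda_q^nb,a)\in\hZ_p\}.
\]
The \emph{reference orbits} of $q$ are $z_n=\psi_p(\lambda_q^nb,a)$, for $n\le n_q(X)$. They are distinct heteroclinic orbits from $r_q$ to $t_q$. By Lemma \ref{l.agree} they do not depend on the system.

\begin{lemm}\label{l.depth}
Let $(x,y)$ lie in the active quadrant $q$ of the model zone of $Y$. If $j\ge n_q(Y)-n_q(X)+2$, then $(\lambda_q^{-j}x,y)$ lies in the model zone of $X$.
\end{lemm}

\begin{proof}
Write $\lambda=\lambda_q$ and take the coordinates positive. Translate so that $a\le y<\lambda a$, and choose $i$ with $\lambda^ib\le x<\lambda^{i+1}b$. Then $i\le n_q(Y)$. The point $(\lambda^{-j}x,y)$ is below $(\lambda^{i+1-j}b,\lambda a)$ in both coordinates. The latter is a translate of $(\lambda^{i+2-j}b,a)$, which lies in the zone of $X$.
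\end{proof}

\begin{prop}\label{p.common}
Suppose $|n_q(X)-n_q(Y)|\le d$ for every active quadrant $q$. Then $D(X^{(2d+4)})$ is a common splitting of $D(X)$ and $D(Y)$.
\end{prop}

\begin{proof}
Put $Y'=Y^{(d+2)}$ and $X'=X^{(2d+4)}$. By Lemma \ref{l.depth}, the contents of $X'$ lie in those of $Y'$, which lie in those of $X$.

We claim that the points of $\Lambda_p^s$ in one out-band of $Y'$ lie in one out-band of $X$. Let the band belong to a square from $p$ to $p'$ with center $e$, and let $b\neq e$ be such a point. The arc of $u_p$ from $e$ to $b$ is a horizontal segment of the zone of $p'$ in $Y'$, ending at a point of its content. By Lemma \ref{l.agree}, this arc also lies in the zone of $p'$ in $X$. By (S3) and connectedness it lies in one out-band of $X$. The same argument applies to in-bands. The claim remains true for any shrinking of $Y'$.

The edges of the zones of $X'$ avoid the bands of $X$. So the content in each tile of $Y'$, or of a shrinking of $Y'$, lies entirely inside or entirely outside the content of $X'$. We can therefore use Lemma \ref{l.shrink} to shrink the zones of $Y'$, one at a time, until they have the contents of $X'$. Now apply Proposition \ref{p.content}.
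\end{proof}

\begin{proof}[Proof of Theorem \ref{t.moves}]
\emph{Necessity.} A topological equivalence carries systems to systems, by Lemma \ref{l.scheme}. So the two diagrams come from two systems for one flow, and Proposition \ref{p.common} applies for some $d$.

\emph{Sufficiency.} By Lemma \ref{l.shrink}, a splitting of a diagram presents the same flow as the diagram. Apply Theorem \ref{t.present}.
\end{proof}

\section{Twists of the orbit space}\label{s.twists}

Proposition \ref{p.common} would prove Theorem \ref{t.main} if the differences of depth were bounded in terms of the diagrams. This section identifies the one obstruction to such a bound.

\textbf{Proof ideas.} Suppose a zone of $X$ reaches much further than the corresponding zone of $Y$. Since $Y$ has few crossings, it must cover the extra heteroclinic orbits with another zone. We show that this zone arrives from the diagonally opposite direction. The two zones then fill an annulus on which the separatrices form a periodic grid. Shifting the grid by one period brings $Y$ closer to $X$, and changes its diagram only in the classes $\eta$ of at most two saddles.

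For a quadrant $q$ of $p$, let $\sigma_q$ be the map of $P/f$ that is the identity outside $q$ and is given on $q$ by
\[
(x,y)\mapsto(x/\lambda_q,\,y)\sim(x,\,y/\lambda_q).
\]
The first formula shows that $\sigma_q$ is continuous along the $y$-axis, and the second that it is continuous along the $x$-axis. It takes model zones to model zones and preserves the product form of coordinate changes.

The two formulas differ by a deck transformation. So $\sigma_q$ changes the marking as a Dehn twist along the corner circle of $q$ does: $\sigma_q^*\eta_p=\eta_p+\delta_q$. Here $\delta_q$ is a multiple of the class dual to that circle, and is determined by the diagram. For an integer vector $w=\sum w_qe_q$ indexed by the quadrants, let $D+w$ be the diagram $D$ with each $\eta_p$ replaced by $\eta_p+\sum w_q\delta_q$, summed over the quadrants of $p$. This operation is additive in $w$ and commutes with splitting.

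\begin{defi}
Let $q\ne q'$ be active quadrants. A \emph{twist of type $(q,q')$} is a homeomorphism $\tau$ of $\cO$ preserving $\alpha$ and $\omega$, such that for every system $Y$:
\begin{enumerate}
\item the images of the zones of $Y$ under $\tau^{\pm1}$ form systems $\tau^{\pm1}Y$;
\item $n_q(\tau Y)=n_q(Y)+1$ and $n_{q'}(\tau Y)=n_{q'}(Y)-1$, and the other depths do not change;
\item $\tau$ induces an isomorphism from $D(Y)+e_{q'}-e_q$ to $D(\tau Y)$ that preserves each quadrant.
\end{enumerate}
We call $e_{q'}-e_q$ the \emph{vector} of $\tau$. The inverse of $\tau$ is a twist of type $(q',q)$.
\end{defi}

\begin{prop}\label{p.twist}
Suppose $Y$ has at most $c$ squares and $n_q(X)-n_q(Y)\ge c+3$. Then there are an active quadrant $q'$ with $n_{q'}(X)<n_{q'}(Y)$ and a twist of type $(q,q')$.
\end{prop}

\begin{proof}
Let $q$ belong to $p$, and write $r=r_q$, $t=t_q$, $\lambda=\lambda_q$. Within a quadrant we use the absolute values of the coordinates. There are more than $c$ reference orbits $z_n$ with $n_q(Y)<n\le n_q(X)-2$. Choose one, $z=z_n$, that is not a crossing of $Y$. Then $z=\psi^Y_{p'}(b',a')$ for a saddle closed orbit $p'$ with $r<p'<t$. It lies in an active quadrant $q'$ of $p'$. Put $\lambda'=\lambda_{q'}$.

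Let $I^h$ and $I^v$ be the horizontal and vertical segments from $z$ to the axes in this chart of $Y$. They are arcs of $u_r$ and $s_t$, ending on $s_{p'}$ and $u_{p'}$ respectively.

\begin{clai}\label{c.direction}
In the chart of $X$ at $p$, the arc $I^h$ leaves $z$ to the right and $I^v$ leaves $z$ upwards. Both continue to the boundary of the zone.
\end{clai}

\begin{proof}
Every stable separatrix in the quadrant $q$ belongs to a saddle $\ge t$. So $I^h$ cannot end inside this quadrant of the zone. Suppose it leaves $z$ to the left. Then it reaches the point $(0,a)$ of $s_p$.

Suppose $I^h$ continues beyond that point. The vertical segment through that point in the chart of $Y$ at $p'$ lies in $s_p$ and ends on $u_{p'}$. Since $p'>r$, this contradicts the choice of $r$.

Suppose $I^h$ ends at that point. Then $q'=q$ and $z=\psi_p^Y(b'',a)$ for some $b''$. Since $n>n_q(Y)$, we have $b''<\lambda^nb$. Lemma \ref{l.agree} gives $z=\psi_p^X(b'',a)$, contradicting the injectivity of the chart.

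So $I^h$ leaves to the right. The argument for $I^v$ is symmetric.
\end{proof}

In the chart of $X$, the segments from $z$ to $(\lambda^{n+1}b,a)$ and to $(\lambda^nb,\lambda a)$ both end at $z_{n+1}$. They form a simple closed curve $\Gamma$, which lifts to a staircase. By Claim \ref{c.direction}, $\Gamma$ also lies in the quadrant $q'$ of $Y$. There it consists of a horizontal and a vertical segment directed from $z$ towards the axes. Since it is simple, it is exactly one period of a staircase there too. Hence $z_{n+1}=\psi^Y_{p'}(b'/\lambda',a')$. Repeating the argument from $z_{n+1}$ gives
\begin{equation}\label{e.two}
z_{n+2}=\psi^Y_{p'}(b'/\lambda'^2,a').
\end{equation}

Let $C_X$ and $C_Y$ be the open annuli between $\Gamma$ and the axes in the two charts. They lie on opposite sides of $\Gamma$. Each horizontal or vertical line in either annulus reaches $\Gamma$. So $\alpha\le r$ and $\omega\ge t$ on both annuli, and both lie in every level from $F_r^+$ to $F_t^-$. In each of these levels, the frontier of $C_X$ is the union of $\Gamma$ and a separatrix of $p$. The frontier of $C_Y$ is the union of $\Gamma$ and a separatrix of $p'$. Neither annulus meets the frontier of the other, so they are disjoint. In particular $q'\ne q$.

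\begin{clai}
$n_{q'}(X)<n_{q'}(Y)$.
\end{clai}

\begin{proof}
Suppose not. By Lemmas \ref{l.depth} and \ref{l.agree} and by \eqref{e.two}, the orbit $z_{n+2}$ lies in the quadrant $q'$ of $X$. It also lies in the quadrant $q$ of $X$. Since $q\neq q'$, we have $p\ne p'$. If $p<p'$, Lemma \ref{l.segments} shows that $s_{p'}$ meets the horizontal half-axis of $q$, although $p'<t$. If $p'<p$, it shows that $u_{p'}$ meets the vertical half-axis of $q$, although $p'>r$. Both are impossible.
\end{proof}

The horizontal edges of the lifted curve $\Gamma$ match the $x$-coordinates of the two charts by a decreasing equivariant homeomorphism. The vertical edges do the same for the $y$-coordinates. Using these maps, extend the coordinates of $X$ from $C_X$ to the open annulus
\[
\cL=C_X\cup\Gamma\cup C_Y\cong(0,\infty)^2/\bigl((x,y)\sim(\lambda x,y/\lambda)\bigr).
\]
Each horizontal or vertical line of $\cL$ is the union of a segment in the chart of $X$ at $p$ and a segment in the chart of $Y$ at $p'$. Define $\tau$ to be the identity outside $\cL$, and on $\cL$ put
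\[
\tau(x,y)=(\lambda x,y)\sim(x,\lambda y).
\]
Near the separatrices of $p$ and $p'$, the map $\tau$ is $\sigma_q^{-1}$ in the quadrant $q$, is $\sigma_{q'}$ in the quadrant $q'$, and is the identity in the other quadrants.

\begin{clai}\label{c.homeo}
The map $\tau$ is a homeomorphism of $\cO$. It preserves $\alpha$, $\omega$, and the markings of all closed orbits other than $p$ and $p'$.
\end{clai}

\begin{proof}
The first formula for $\tau$ shows that it preserves $\alpha$, and the second that it preserves $\omega$. Our description of the frontiers shows that it is a homeomorphism on the levels from $F_r^+$ to $F_t^-$. It also shows that $\tau$ is the identity near the separatrices of every saddle strictly between $r$ and $t$, other than $p$ and $p'$.

For $\theta\in[0,1]$, let $\tau_\theta(x,y)=(\lambda^\theta x,y)$ on $\cL$, and let $\tau_\theta$ be the identity elsewhere. This is a homotopy from the identity to $\tau$ on $F_r^+$. We check that it is continuous on the whole open set $\{\alpha\le r\}$.

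A point $o$ of this set outside $F_r^+$ lies on $s_k$ for a saddle $k\le r$. Let $o_i\in\cL$ converge to $o$. The point $\tau_\theta(o_i)$ is reached from $o_i$ along at most two horizontal segments, each in a zone of $p$ or $p'$. Read such a segment in the chart at $k$ of the same system. By Lemma \ref{l.segments}, it keeps $y$ fixed and changes $x$ by a bounded factor. Hence $\tau_\theta(o_i)\to o$, uniformly in $\theta$.

This homotopy preserves $\alpha$ and fixes $s_k$ for $k\le r$. So $\tau$ preserves the markings of the sources and of the saddles $k\le r$. Symmetrically, $(x,\lambda^\theta y)$ defines a homotopy from the identity to $\tau$ on $\{\omega\ge t\}$. This takes care of the sinks and of the saddles $k\ge t$. The open sets considered cover $\cO$, and the same arguments apply to $\tau^{-1}$.
\end{proof}

\begin{clai}\label{c.fix}
The map $\tau$ fixes the reference orbits of every active quadrant other than $q$ and $q'$.
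\end{clai}

\begin{proof}
Let $o\in\cL$ be a reference orbit of a quadrant $q''$ of a saddle $k$. Then $r_{q''}\le r$ and $t_{q''}\ge t$.

Suppose $k<t$. The horizontal line of $\cL$ through $o$ meets only stable separatrices of saddles $\ge t$, and its ends lie on $s_p$ and $s_{p'}$. The horizontal segment of $q''$ from $o$ to $s_k$ lies on the same unstable separatrix. It cannot end inside that line, because $k<t$. It cannot pass through an end of that line, because $p,p'<t_{q''}$. So it is one half of the line, and $q''$ is $q$ or $q'$.

If $k\ge t$, the same argument with vertical lines gives $k\in\{p,p'\}$, which is absurd.
\end{proof}

Now take any system. Its image under $\tau$ satisfies (S1)--(S3). By Claim \ref{c.homeo}, the image charts respect the markings once we compose them with $\sigma_q$ at $p$ and with $\sigma_{q'}^{-1}$ at $p'$. So the image is a system, and similarly for $\tau^{-1}$. Pulling back by $\tau$ changes the classes by $\delta_{q'}-\delta_q$, which gives (3).

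For sufficiently negative indices, $\tau$ raises the index of the reference orbits of $q$ by one and lowers that of the reference orbits of $q'$ by one. By Claim \ref{c.fix} it fixes the others. This gives (2), so $\tau$ is a twist of type $(q,q')$.
\end{proof}

\begin{coro}\label{c.close}
If $X$ and $Y$ have at most $c$ squares each, then some product of twists takes $Y$ to a system $Y^*$ with $|n_q(X)-n_q(Y^*)|\le c+2$ for all active $q$.
\end{coro}

\begin{proof}
Twists do not change the number of squares. If $n_q(X)-n_q(Y)\ge c+3$, apply to $Y$ the twist given by Proposition \ref{p.twist}. If $n_q(Y)-n_q(X)\ge c+3$, use that proposition with the roles exchanged, and apply the inverse twist to $Y$. In both cases $\sum_q|n_q(X)-n_q(Y)|$ decreases by $2$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.algorithm}

We have no bound on the number of twists in Corollary \ref{c.close}. However, their effect on the diagram is linear, and this is enough.

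\begin{lemm}\label{l.iso}
Let $E,E'$ be diagrams, and let $V$ be a finite set of integer vectors indexed by the quadrants of $E'$. One can decide whether $E\cong E'+w$ for some $w$ in the group generated by $V$, and find such a $w$ if it exists.
\end{lemm}

\begin{proof}
The corner circles cut a diagram into compact surfaces, its \emph{faces}. Each face lies in exactly two block boundaries. Let $G$ be the product of the mapping class groups of the faces of $E$, relative to their boundaries and preserving orientation for orientable faces.

Consider the homeomorphisms $E\to E'$ that preserve all $T_p$ and $A_p^\pm$. Up to isotopy they form finitely many cosets of $G$. By the classification of surfaces we can list a representative of each. Given a representative, we must decide whether an element of $G$ and a vector $w$ make the classes $\eta_p$ correspond. Every $T_p$ is a sphere, a torus or a Klein bottle, so there are three kinds of faces.

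\emph{Non-orientable faces.} These lie only in Klein bottles, where $H^1=\Z$. A M\"obius band with holes acts trivially, since its complement contains a one-sided curve. A Klein bottle with holes has only disks in its complement. It can change the signs of its two classes simultaneously, by a crosscap slide, and can do nothing else.

\emph{Orientable faces of genus one.} Such a face lies in the tori of a source and a sink, and its complement in each consists of disks. No other face acts on these two tori. The question for them is whether a matrix in $SL_2(\Z)$ takes one given pair of primitive vectors to another, which is elementary.

\emph{Planar faces.} Their groups are generated by finitely many explicit Dehn twists. Dehn twists act trivially on $H^1$ of a Klein bottle. In a torus, any two curves that lie in planar faces or are corner circles have algebraic intersection number zero, so the essential ones are parallel. A Dehn twist along such a curve $\gamma$ adds to $\eta_p$ the class dual to $\gamma$, multiplied by $\pm\eta_p(\gamma)$. The number $\eta_p(\gamma)$ is not changed by the other twists or by adding a class $\delta_q$. So the remaining conditions form a system of integer linear equations in the exponents of the Dehn twists and the coefficients of $w$. Such a system can be solved algorithmically.
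\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $D$ and $D'$ have different numbers of saddles, the flows are not equivalent. Otherwise let $m$ be this number, and let $c$ bound the number of squares in each diagram. Put $c_1=b(c,m,2c+8)$.

Consider all triples $(E,E',V)$ of the following kind. The diagrams $E$ and $E'$ are splittings of $D$ and $D'$ with at most $c_1$ squares, and $V$ is a set of vectors of the form $e_{q'}-e_q$, indexed by the quadrants of $D'$. Each move adds one square, so there are finitely many triples and we can list them. Apply Lemma \ref{l.iso} to each. Whenever a solution $w$ exists, write one as a sum of elements of $V\cup(-V)$. Let $K$ be the largest number of summands used, or $0$ if there is no solution. Put
\[
B=b(c_1,m,2K+4).
\]

Suppose that $D$ and $D'$ present equivalent flows. We may write $D=D(X)$ and $D'=D(Y)$ for two systems of one flow. Let $V$ be the set of vectors of all twists of this flow, so that $V=-V$. We do not need to compute this set, because it is one of those listed above.

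Corollary \ref{c.close} gives a system $Y^*$ with $D(Y^*)\cong D'+w$ for some $w$ in the group generated by $V$. By Proposition \ref{p.common} with $d=c+2$, the diagrams $D$ and $D'+w$ have a common splitting $E$ with at most $c_1$ squares. Splitting commutes with adding $w$, so $E\cong E'+w$ for a splitting $E'$ of $D'$. Thus the triple $(E,E',V)$ has a solution. By the definition of $K$, we have $E\cong E'+w'$ for a sum $w'$ of at most $K$ elements of $V$.

Let $Y_1$ be a shrinking of $Y$ with diagram $E'$. Apply to it the corresponding twists, at most $K$ of them. We obtain a system $Y_2$ with $D(Y_2)\cong E'+w'\cong E$, whose depths differ from those of $Y_1$ by at most $K$. By Proposition \ref{p.common}, the diagrams $E$ and $E'$ have a common splitting with at most $B$ squares. It is a common splitting of $D$ and $D'$, reached from each in at most $B$ moves.

The algorithm lists all diagrams obtained from $D$ and from $D'$ by at most $B$ moves. It tests each pair for isomorphism, using Lemma \ref{l.iso} with $V=\varnothing$. If the flows are equivalent, we have just shown that it finds an isomorphic pair. If it finds one, the flows are equivalent by Theorem \ref{t.moves}.
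\end{proof}

\begin{proof}[Proof of Corollary \ref{c.list}]
The conditions of Definition \ref{d.diagram} can be checked, so we can enumerate all diagrams, or all those with only round blocks. From a diagram $D$ we can construct a triangulation of $M(D)$ with the indexed cores as a subcomplex. Triangulated $3$-manifolds with links are homeomorphic if and only if they have isomorphic subdivisions. Searching for such subdivisions for all diagrams in parallel, we enumerate the diagrams with the required manifold and link. By Theorem \ref{t.present} they present all the required flows. By Theorem \ref{t.main} we can discard each diagram whose flow is equivalent to one already listed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} D. Asimov, Round handles and non-singular Morse-Smale flows, \emph{Ann. of Math.} 102 (1975), 41--54.

\bibitem{Ba} T. Barbot, Mise en position optimale de tores par rapport \`a un flot d'Anosov, \emph{Comment. Math. Helv.} 70 (1995), 113--160.

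\bibitem{Be} F. B\'eguin, Smale diffeomorphisms of surfaces: a classification algorithm, \emph{Discrete Contin. Dyn. Syst.} 11 (2004), 261--310.

\bibitem{BB} F. B\'eguin and C. Bonatti, Flots de Smale en dimension 3: pr\'esentations finies de voisinages invariants d'ensembles selles, \emph{Topology} 41 (2002), 119--162.

\bibitem{BGP} C. Bonatti, V. Grines and O. Pochinka, Topological classification of Morse-Smale diffeomorphisms on 3-manifolds, \emph{Duke Math. J.} 168 (2019), 2507--2558.

\bibitem{BL} C. Bonatti and R. Langevin, \emph{Diff\'eomorphismes de Smale des surfaces}, Ast\'erisque 250 (1998).

\bibitem{CY} F. Chen and B. Yu, The indexed links of non-singular Morse-Smale flows on graph manifolds, \emph{Discrete Contin. Dyn. Syst.} 45 (2025), 89--120; arXiv:2302.13545.

\bibitem{Fe} S. Fenley, Quasigeodesic Anosov flows and homotopic properties of flow lines, \emph{J. Differential Geom.} 41 (1995), 479--514.

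\bibitem{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Me} K. R. Meyer, Energy functions for Morse Smale systems, \emph{Amer. J. Math.} 90 (1968), 1031--1040.

\bibitem{Mo} J. W. Morgan, Non-singular Morse-Smale flows on 3-dimensional manifolds, \emph{Topology} 18 (1979), 41--53.

\bibitem{PM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{PS} J. Palis and S. Smale, Structural stability theorems, \emph{Proc. Sympos. Pure Math.} 14 (1970), 223--231.

\bibitem{Pe} M. M. Peixoto, On the classification of flows on 2-manifolds, in \emph{Dynamical Systems (Salvador, 1971)}, Academic Press, 1973, 389--419.

\bibitem{PoS} O. Pochinka and D. Shubin, Non-singular flows with twisted saddle orbit on orientable 3-manifolds, arXiv:2405.03404.

\bibitem{Pr} A. Prishlyak, Topological classification of Morse-Smale flows on 3-manifolds, arXiv:math/0408231.

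\bibitem{Um} Ya. L. Umanskii, Necessary and sufficient conditions for topological equivalence of three-dimensional Morse-Smale dynamical systems with a finite number of singular trajectories, \emph{Math. USSR-Sb.} 69 (1991), 227--253.

\bibitem{Wa} M. Wada, Closed orbits of non-singular Morse-Smale flows on $S^3$, \emph{J. Math. Soc. Japan} 41 (1989), 405--413.

\bibitem{Wi} R. F. Williams, Classification of subshifts of finite type, \emph{Ann. of Math.} 98 (1973), 120--153.

\bibitem{Yu} B. Yu, Depth $0$ nonsingular Morse Smale flows on $S^3$, arXiv:1311.6568.

\end{thebibliography}

\end{document}
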